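# Finite-time blow-up of the explicitly filtered LES-α models

Claude

*Autonomous unpublished manuscript*

## Abstract

The LES-α strategy of Geurts and Holm gives three subgrid closures for large-eddy simulation (LES): a filtered nonlinear gradient model, a Leray model and the full LES-α model. In each, a top-hat filter replaces the inversion of a Helmholtz operator, and simulations suggested that this filter suppresses the finite-time instability of the unfiltered models. We prove that all three filtered models blow up in finite time. This holds without forcing, for every viscosity, in every periodic box whose sides measure at least four filter-widths. The initial velocity has eight Fourier modes, and the kinetic energy diverges like $(T-t)^{-2}$. The blow-up is stable within an invariant class of planar flows and persists in every Fourier–Galerkin truncation that retains the eight modes. It is caused by the negative lobes and slow decay of the transfer function.

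## 1. Introduction

Large-eddy simulation represents the small scales of a turbulent flow by a subgrid model, so that only the large scales need to be computed. The modeled equations form a dynamical system in their own right. To separate modeling errors from discretization errors, one refines the grid at fixed filter-width and approaches a grid-independent solution. This requires that such a solution exists over the time of interest.

Geurts and Holm [1] derived three nested closures from Kelvin's circulation theorem. Their derivation involves the inverse of a Helmholtz operator. They replaced it by the cheaper top-hat filter, whose transfer function agrees with it to second order. In their mixing layer simulations, explicit filtering was needed to avoid a finite-time instability. With filtering, the gradient and Leray models remained stable on all grids, while the full model failed on the finest one. In this paper we decide whether the filtered equations themselves are free of finite-time instabilities. They are not.

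**Background and references for the stability problem.** The nonlinear gradient model acts as a negative diffusion in certain directions [2, 3]. Vreman, Geurts and Kuerten [4] proved its linear instability for the one-dimensional Burgers equation, and this is the analysis used in [1]. It concerns the unfiltered model.

If the Helmholtz operator is inverted exactly, the three closures become the Clark-α, Leray-α and Navier–Stokes-α equations. With positive viscosity, each has a unique global regular solution for smooth periodic data [5, 6, 7]. These results rest on quadratic energy identities tied to the Helmholtz operator. For the related rational model [8], strong solutions are known to exist locally in time [9].

Blow-up without forcing has been proved for viscous equations designed to imitate the Navier–Stokes nonlinearity [10, 11, 12]. For the Navier–Stokes equations themselves, blow-up with a specially constructed smooth force was announced in 2026 [13]; see also [14]. We use none of these constructions. We know of no earlier proof of unforced blow-up from smooth data for a viscous, incompressible, explicitly filtered LES closure.

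**Contributions of the present approach.** We obtain a nonlinear blow-up theorem, with its exact rate, for the three-dimensional filtered equations. It covers all three closures and the filter-widths used in [1]. It shows that the global regularity results [5, 6, 7] fail when the Helmholtz inversion is replaced by the top-hat filter.

Two ingredients are known. The reduction of the α-model to gradient form for planar flow is due to Nadiga and Bouchet [15]. The explosive three-wave system is classical in plasma physics [16]. What is new is a choice of oblique plane in which the top-hat filter produces such a system, and a proof that the infinitely many other modes cannot arrest it.

The paper is organized as follows. Section 2 introduces the models, states the theorem and reduces it to planar flow. Section 3 selects the plane and estimates the transfer function on it. Section 4 proves the blow-up and treats grid refinement. Concluding remarks are collected in Section 5.

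## 2. Explicit filtering and α-modeling

We first specify the closures and the result (Section 2.1), and then derive the vorticity equation for planar flows (Section 2.2).

### 2.1 The modeled equations

On the periodic box $\Omega$ with sides $L_1,L_2,L_3$, consider
$$
\partial_t v+\operatorname{div}(v\otimes v)+\nabla P-\nu\nabla^2v=-\operatorname{div}m,\qquad \operatorname{div}v=0, \tag{1}
$$
where $\nu>0$ and $(\operatorname{div}m)_i=\partial_jm_{ij}$. With $D_{ij}=\partial_jv_i$, the subgrid stress is
$$
m=\alpha^2\,\overline{c_AA+c_BB+c_CC},\qquad A=DD^T,\quad B=D^2,\quad C=D^TD. \tag{2}
$$
The overbar denotes the average over a centered box with sides $w_1,w_2,w_3$. Its transfer function is
$$
G(s)=\prod_{i=1}^3\operatorname{sinc}(w_is_i/2),\qquad \operatorname{sinc}\xi=\frac{\sin\xi}{\xi}.
$$

In [1], $\alpha^2=\Delta^2/24$ and $w_i=\kappa\Delta$, where $\Delta$ is the LES filter-width. The gradient, Leray and full models have $(c_A,c_B,c_C)=(1,0,0)$, $(1,1,0)$ and $(1,1,-1)$. The relevant combination is
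$$
\eta=\alpha^2(c_A-c_C),
$$
which equals $\Delta^2/24$, $\Delta^2/24$ and $\Delta^2/12$, respectively.

Since $|s_iG(s)|\le 2/w_i$ and $H^2$ is an algebra, the nonlinearity in (1) is a bounded quadratic map from $H^3$ to $H^2$. The usual fixed-point argument for the heat equation therefore applies. Smooth solenoidal data give a unique maximal solution in $C([0,T);H^3)$. It is smooth, and $\|v(t)\|_{H^3}\to\infty$ as $t\to T$ if $T<\infty$. We write $E=\frac12\int_\Omega|v|^2$.

Given independent wave vectors $k,p$ of the box, we call $v$ an *odd planar flow* if it is solenoidal and odd, takes values in the plane spanned by $k$ and $p$, and has its spectrum in $\mathbb Zk+\mathbb Zp$.

**Theorem 1.** *Let $\eta\ne0$ and $L_i\ge4w_i$ for $i=1,2,3$. There are wave vectors $k,p$, an odd planar flow $V$ with spectrum $\{\pm k,\pm p,\pm k\pm p\}$, and constants $\lambda_0,C_0>0$ with the following property. For every $\nu>0$ and $\lambda\ge\lambda_0\nu$, the solution of (1)–(2) with $v(0)=\lambda V$ has a finite lifespan $T\in[1/(2\lambda),\,2/\lambda]$, and*
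$$
\frac{1}{C_0(T-t)^2}\le E(t)\le\frac{C_0}{(T-t)^2},\qquad 0\le t<T. \tag{3}
$$
*The same holds for all smooth odd planar data in an $H^3$-neighborhood of $\lambda V$.*

The simulations of [1] use $L_i=16\Delta$ and $\kappa=1$ or $2$, so these widths satisfy the hypothesis.

### 2.2 Planar flow dynamics

Equation (1) preserves the class of odd planar flows, because the filter is an even scalar Fourier multiplier. On the plane, $D$ is a traceless $2\times2$ matrix. Hence
$$
B=-(\det D)\,I,\qquad A+C=|D|^2I,
$$
where $I$ is the identity of the plane. These tensors contribute only to the pressure, so we may replace $m$ by $\eta\overline A$.

Let $\omega$ be minus the scalar vorticity. We have $\operatorname{div}A=\sum_i(\partial_iv\cdot\nabla)\partial_iv$, and each $\partial_iv$ is a solenoidal planar field. Taking the curl gives
$$
\partial_t\omega+v\cdot\nabla\omega+\eta\sum_i\overline{\partial_iv\cdot\nabla\partial_i\omega}=\nu\nabla^2\omega. \tag{4}
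$$

Choose orthonormal coordinates in the plane such that
$$
k/|k|=(1,0),\qquad p/|k|=(\tau,\rho),\qquad \rho>0.
$$
We label the wave vector $jk+lp$ by $n=(j,l)$. Lengths, dot products and cross products of labels always refer to the scaled vectors $(j+\tau l,\rho l)$. The *axes* are the sets $l=0$ and $j=0$, and the origin is omitted throughout. Put
$$
\mu(n)=\eta|k|^2G(jk+lp).
$$
The Fourier coefficients $\omega_n=\omega_{-n}$ are real, and (4) becomes
$$
\dot\omega_n+\nu|k|^2|n|^2\omega_n=\mathcal T(\omega,\omega)_n+\mathcal M(\omega,\omega)_n, \tag{5}
$$
where
$$
\mathcal T(f,g)_n=\sum_{a+b=n}\frac{a\times b}{|a|^2}f_ag_b,\qquad
\mathcal M(f,g)_n=-\frac{\mu(n)}2\sum_{a+b=n}K(a,b)f_ag_b,
$$
$$
K(a,b)=(a\cdot b)\,e(a,b),\qquad e(a,b)=(a\times b)\big(|a|^{-2}-|b|^{-2}\big).
$$
Thus an unordered pair $\{a,b\}$ contributes $e(a,b)\,[1-\mu(n)\,a\cdot b]\,\omega_a\omega_b$, and collinear pairs do not interact. From $|a\times b|\le|n|\min(|a|,|b|)$ and $\big||a|^2-|b|^2\big|\le|n|(|a|+|b|)$ we get
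$$
|K(a,b)|\le2|n|^2. \tag{6}
$$

In an Euler triad, the coefficient of the intermediate wave number has the opposite sign to the other two, which permits energy conservation. We will place that wave number in a negative lobe of $\eta G$, so that its sign is reversed.

## 3. The top-hat filter on an oblique lattice

This section selects $k$ and $p$ (Section 3.1) and collects the properties of $\mu$ that will be needed (Section 3.2).

### 3.1 Selection of the wave vectors

We describe a wave vector $s$ by its phases $w_is_i/2$. These range over $\theta_i\mathbb Z$, where $\theta_i=\pi w_i/L_i\le\pi/4$. Every real number lies within $\pi/8$ of each of these sets.

Fix $c\in\theta_2\mathbb Z$ and $c'\in\theta_1\mathbb Z$ in $(\pi/8,\pi/4]$. Fix positive $\varphi,\varphi'\in\theta_3\mathbb Z$ with
$$
\sin\varphi,\ \sin\varphi'\ge\cos\frac\pi8,\qquad \rho_\infty:=\frac{w_2\varphi'}{w_1\varphi}>10 .
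$$
Let $R\in\theta_1\mathbb Z$ and $R'\in\theta_2\mathbb Z$ tend to infinity subject to
$$
\operatorname{sgn}(\eta)\sin R\ge\cos\frac\pi8,\qquad -\operatorname{sgn}(\eta)\sin R'\ge\cos\frac\pi8,\qquad
R'=\frac{w_2^2\varphi'}{w_1^2\varphi}R+O(1).
$$
We give $k$ the phases $(R,c,\varphi)$ and $p$ the phases $(c',R',\varphi')$. The small parameter $\varepsilon$ is defined by
$$
\varepsilon^{-2}=\frac{|\eta||k|^2}{R\varphi},\qquad\text{so that}\qquad \varepsilon^2\mu=\operatorname{sgn}(\eta)R\varphi\,G .
$$

Below, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\eta$, $L_i$, $w_i$ and the fixed phases. The symbol $o(1)$ refers to $\varepsilon\to0$ and is uniform in the lattice point and in time. Since $k\cdot p=O(R)$,
$$
R\asymp R'\asymp\varepsilon^{-2},\qquad \tau=O(\varepsilon^2),\qquad \rho\to\rho_\infty,\qquad \frac{R\varphi\rho^2}{R'\varphi'}\to1. \tag{7}
$$

The phases of $n=(j,l)$ are
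$$
\xi_1=jR+lc',\qquad \xi_2=jc+lR',\qquad \xi_3=j\varphi+l\varphi'.
$$
The filter is weak at the exceptional points $\mathcal E=\mathcal E_1\cup\mathcal E_2$, where
$$
\mathcal E_1=\{l\ne0,\ |\xi_2|\le1/\varepsilon\},\qquad \mathcal E_2=\{j\ne0,\ |\xi_1|\le1/\varepsilon\}.
$$
By (7),
$$
|j|\gtrsim\varepsilon^{-2}|l|\ \text{ on }\mathcal E_1,\qquad |l|\gtrsim\varepsilon^{-2}|j|\ \text{ on }\mathcal E_2. \tag{8}
$$

### 3.2 Bounds on the transfer function

**Lemma 2.** *Let $\beta=0.81$. For small $\varepsilon$ the following hold.*

*(a) The numbers $\gamma_1=\varepsilon^2\mu(1,0)$ and $\gamma_2=-\varepsilon^2\rho^2\mu(0,1)$ lie in $[0.76,\,1.01]$.*

*(b) On the axes, $\varepsilon^2|\mu(n)|\lesssim|n|^{-3}$. For $|j|\ge2$,*
$$
j^2|\mu(j,0)|\le\beta|\mu(1,0)|,\qquad j^2|\mu(0,j)|\le\beta|\mu(0,1)|.
$$

*(c) Off the axes, $|\mu(j,l)|\lesssim1/|jl|$.*

*(d) On $\mathcal E$, $\varepsilon^2|\mu(n)||n|^2\le1+o(1)$. At all other points off the axes, $\varepsilon^2|\mu(n)||n|^2\lesssim\varepsilon$.*

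*Proof.* (a) We have $\gamma_1=|\sin R|\sin\varphi\operatorname{sinc}c$. By (7), $\gamma_2=(1+o(1))|\sin R'|\sin\varphi'\operatorname{sinc}c'$. Both products lie between $\cos^2(\pi/8)\operatorname{sinc}(\pi/4)>0.768$ and $1$.

(b) The first bound follows from $|\operatorname{sinc}\xi|\le1/|\xi|$. For the second, consider
$$
j^2\frac{|G(jk)|}{|G(k)|}=\frac{|\sin jR\,\sin jc\,\sin j\varphi|}{j\,|\sin R|\sin c\,\sin\varphi},\qquad j\ge2.
$$
For $j=2$ this is at most $4|\cos R\cos\varphi|\le4\sin^2(\pi/8)<0.59$. For $j=3$ we use $\sin3\xi/\sin\xi=4\cos^2\xi-1$, which has modulus at most $1$ at $R$ and at $\varphi$. The ratio is then at most $1-\frac43\sin^2c<0.805$. For $j\ge4$ it is at most $[4\sin(\pi/8)\cos^2(\pi/8)]^{-1}<0.77$. The same argument applies to $p$.

(c) Suppose $|j|\ge|l|\ge1$, so that $|\xi_1|\ge R|j|/2$. If $c|j|\le R'|l|/2$, then $|\xi_2|\gtrsim R|l|$. Otherwise $|j|\gtrsim R|l|$, and then $|\xi_3|\gtrsim R|l|$. In both cases $|G|\lesssim1/(R^2|jl|)$, while $|k|^2\lesssim R^2$. The case $|l|\ge|j|$ is symmetric.

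(d) Again let $|j|\ge|l|\ge1$. If $|j|\le|l|/\varepsilon$, then (c) gives $\varepsilon^2|\mu||n|^2\lesssim\varepsilon^2|j/l|\le\varepsilon$. If $|j|>|l|/\varepsilon$, then $|n|$, $|\xi_1|/R$ and $|\xi_3|/\varphi$ all equal $|j|(1+o(1))$. Therefore
$$
\varepsilon^2|\mu||n|^2=R\varphi|G||n|^2\le(1+o(1))|\operatorname{sinc}\xi_2|,
$$
which is $O(\varepsilon)$ outside $\mathcal E_1$. The case $|l|\ge|j|$ is the same, using the last limit in (7). ∎

In particular, $\varepsilon^2|\mu(n)||n|^2\lesssim1$ on the whole lattice.

## 4. Finite-time instability of the filtered models

We split the vorticity and estimate the interactions (Section 4.1). We then extract an explosive system for four amplitudes (Section 4.2) and show that everything else grows more slowly (Section 4.3). The theorem follows in Section 4.4, and grid refinement is considered in Section 4.5.

### 4.1 Decomposition of the vorticity

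Write $\|f\|_\sigma^2=\sum|n|^{2\sigma}f_n^2$. Since the lattice is two-dimensional, $\sum|f_n|\lesssim\|f\|_2$. Young's convolution inequality and $|a\times b|/|a|^2\le|b|/|a|$ give
$$
\|\mathcal T(f,g)\|_\sigma\lesssim\|f\|_2\|g\|_{\sigma+1}\qquad(\sigma=1,2). \tag{9}
$$
We also need the standard transport estimate
$$
\Big|\sum_n|n|^4\,\mathcal T(f,g)_n\,g_n\Big|\lesssim\|f\|_2\|g\|_2^2. \tag{10}
$$
To verify it, write $|n|^4=|n|^2|b|^2+|n|^2(|n|^2-|b|^2)$. The first part sums to zero by the substitution $(a,b,n)\to(-a,n,b)$. For the second, use $\big||n|^2-|b|^2\big|\,|b|/|a|\lesssim|a|^2+|b|^2$ and Young's inequality.

Set $J=\varepsilon^{-2/3}$. Let $S$ consist of the axis points $(j,0)$ and $(0,j)$ with $1\le|j|\le J$. Let $\Pi$ denote restriction to $S$, and let $\Pi^\perp=1-\Pi$. Write
$$
\omega=\varepsilon U+\varepsilon^2W,\qquad U=\Pi U,\quad W=\Pi^\perp W.
$$
Two points of $S$ whose sum lies in $S$ are collinear. Hence (5) becomes
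$$
\dot U+\nu|k|^2|n|^2U=\Pi\big[2\varepsilon^2\mathcal M(U,W)+F\big], \tag{11}
$$
$$
\dot W+\nu|k|^2|n|^2W=\Pi^\perp\big[\mathcal T(U,U)+\varepsilon^2\mathcal M(W,W)+\mathcal T(\omega,W)+F'\big], \tag{12}
$$
where
$$
F=\varepsilon^2\mathcal T(U,W)+\varepsilon^2\mathcal T(W,U)+\varepsilon^3\mathcal T(W,W)+\varepsilon^3\mathcal M(W,W),
$$
$$
F'=\mathcal M(U,U)+2\varepsilon\mathcal M(U,W)+\varepsilon\mathcal T(W,U).
$$

**Lemma 3.** *For $U$ supported in $S$, and arbitrary $f,g$,*
$$
\varepsilon^2\|\mathcal M(f,g)\|_2\lesssim\|f\|_2\|g\|_2,\qquad
\varepsilon^2\|\Pi\mathcal M(U,g)\|_3\lesssim\|U\|_3\|g\|_2. \tag{13}
$$
*Moreover,*
$$
\|\Pi F\|_3+\|\Pi^\perp F'\|_2\lesssim\varepsilon^{1/3}\big(\|U\|_3+\|W\|_2\big)^2. \tag{14}
$$

*Proof.* The first bound in (13) follows from (6) and $\varepsilon^2|\mu||n|^2\lesssim1$.

Next we bound the kernel of $\mathcal M(U,g)$. Take $a=(0,l')\in S$, $n=(j,l)$ and $b=n-a$; the other axis is treated in the same way. If $j=0$, then $K=0$. In general,
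$$
|a\times b|=\rho|jl'|,\qquad |a\cdot b|\lesssim|l'|\big(\varepsilon^2|j|+|l|+|l'|\big).
$$
Thus
$$
|K(a,b)|\lesssim|j|\big(\varepsilon^2|j|+|l|+|a|\big)\qquad\text{whenever }|b|\gtrsim|a|. \tag{15}
$$
There are three cases.

* Let $n=(j,0)\in S$. Then $|b|^2\gtrsim|a|^2+j^2$. By (15) and Lemma 2(b), $\varepsilon^2|\mu K|\lesssim|a|/j^2$. Hence $|n|^3\varepsilon^2|\mu K|\lesssim|b|^2$, which gives the second bound in (13).
* Let $n=(j,0)$ with $|j|>J$. The same estimates give $|\mu K|\lesssim1+\varepsilon^{-2}J^{-2}|a|\lesssim\varepsilon^{-2/3}|a|$.
* Let $jl\ne0$. If $|b|\ge|a|$, then (15) and Lemma 2(c,d) give $|\mu K|\lesssim|a|$. If $|b|<|a|$, then (6) and Lemma 2(c) give $|\mu K|\lesssim|n|\lesssim|a|$.

The last two cases and Young's inequality yield
$$
\varepsilon\|\Pi^\perp\mathcal M(U,W)\|_2\lesssim\varepsilon^{1/3}\|U\|_3\|W\|_2 .
$$

In $\mathcal M(U,U)$, only pairs $a=(j,0)$, $b=(0,l)$ occur. For these, $|a\cdot b|=|\tau jl|$ and $|e(a,b)|\lesssim|n|$. Lemma 2(c) gives $|\mu K|\lesssim\varepsilon^2|n|$, and so $\|\mathcal M(U,U)\|_2\lesssim\varepsilon^2\|U\|_3^2$. The remaining term of $F'$ is covered by (9).

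For the transport terms in $F$, use $\|\Pi f\|_3\lesssim J^2\|f\|_1$, (9) with $\sigma=1$, and $\varepsilon^2J^2=\varepsilon^{2/3}$. Finally, (6) and Lemma 2(b) give $\varepsilon^3\|\Pi\mathcal M(W,W)\|_3\lesssim\varepsilon\|W\|_2^2$. ∎

### 4.2 Dynamics of the primary modes

Write $U=U^0+h$ and $W=W^0+r$, where $U^0$ and $W^0$ contain the eight primary modes:

* $U^0$ equals $X$ at $\pm(1,0)$ and $Y$ at $\pm(0,1)$.
* $W^0$ equals $Z_+$ at $\pm(1,1)$ and $-Z_-$ at $\pm(1,-1)$.

The remainders $h$ and $r$ vanish at these points. Put
$$
q=\frac{2\rho}{1+\rho^2},\qquad d=\frac{\rho^2-1}{\rho},
$$
and define the normalized amplitudes
$$
x=\sqrt{\gamma_2qd}\,X,\qquad y=\sqrt{\gamma_1qd}\,Y,\qquad z_\pm=q\sqrt{\gamma_1\gamma_2}\,Z_\pm,\qquad z=\tfrac12(z_++z_-).
$$

To measure the remainders, let $n\in S$ be non-primary. If $n=(j,0)$, set $\hat n=(0,1)$ and $\gamma=\gamma_1$. If $n=(0,l)$, set $\hat n=(1,0)$ and $\gamma=\gamma_2$. Define
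$$
\Lambda_n=\frac{|n|^2+|\hat n|^2}{|n||\hat n|},\qquad
\sigma_n=\frac{(|n|^2+|\hat n|^2)\Lambda_n}{\sqrt{\beta\gamma}}\asymp|n|^3,
$$
$$
\mathcal N^2=\sum_n\sigma_n^2h_n^2+\|r\|_2^2,\qquad \mathcal D=|x-y|+|x-z|+|z_+-z_-|.
$$

For a small $\delta>0$, to be fixed later, we work under the assumptions
$$
\mathcal D\le\delta x,\qquad \mathcal N\le\delta^2x,\qquad \nu|k|^2\le\delta^2x. \tag{16}
$$
They imply $\|U\|_3+\|W\|_2\lesssim x$ and $\|\omega\|_2\lesssim\varepsilon x$.

Up to errors $O(\tau)$, direct evaluation gives
$$
e\big((1,0),(0,\pm1)\big)=\pm d,\qquad
K\big((0,\mp1),(1,\pm1)\big)=\mp\frac q2,\qquad
K\big((\mp1,0),(\pm1,1)\big)=\pm\frac{\rho^2q}2 .
$$
The primary interactions therefore contribute
$$
\tfrac12\gamma_1qY(Z_++Z_-)\ \text{ to }\dot X,\qquad
\tfrac12\gamma_2qX(Z_++Z_-)\ \text{ to }\dot Y,\qquad
dXY\ \text{ to }\dot Z_\pm.
$$

The other terms in (11) are $O(x\mathcal N)+o(1)x^2$, by Lemma 3. At the points $(1,\pm1)$, only $U^0$ contributes to $\mathcal T(U,U)$. The other nonlinear terms in (12) are $o(1)x^2$ there, by (9), (14) and Lemma 2(d). The viscous terms are $O(\delta^2x^2)$. So if $\varepsilon$ is small in terms of $\delta$,
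$$
\dot x=yz+O(\delta^2x^2),\qquad \dot y=xz+O(\delta^2x^2),\qquad \dot z_\pm=xy+O(\delta^2x^2). \tag{17}
$$
In particular, $\dot x=(1+O(\delta))x^2$.

### 4.3 Dynamics of the remainder

Two couplings of the remainder to the primary modes do not vanish as $\varepsilon\to0$. They act on disjoint sets of modes, and each produces a growth rate strictly below that of $x$.

**Lemma 4.** *Under (16),*
$$
\tfrac12\frac{d}{dt}\mathcal N^2\le\big(0.94+O(\delta)+o(1)\big)\,x\,\mathcal N^2+o(1)\,x^2\mathcal N. \tag{18}
$$

*Proof.* Pair (11) with $\sigma_n^2h_n$ and (12) with $|n|^4r_n$. The viscous contributions are nonpositive.

*Small terms.* By (14), $F$ and $F'$ contribute $o(1)x^2\mathcal N$. So does $\mathcal T(\omega,W^0)$, by (9). By (10), $\mathcal T(\omega,r)$ contributes $O(\varepsilon x\mathcal N^2)$. By (9) and (13), the terms quadratic in $(h,r)$ contribute $O(\mathcal N^3)=O(\delta^2x\mathcal N^2)$.

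Four terms drop out because of their supports. Both $\mathcal M(U^0,W^0)$ and $\mathcal M(h,W^0)$ vanish on the non-primary part of $S$. The term $\mathcal T(U^0,U^0)$ is supported at $(\pm1,\pm1)$. The term $\mathcal M(W^0,W^0)$ is supported at $(\pm2,0)$ and $(0,\pm2)$, which belong to $S$.

Outside $S\cup\mathcal E$, Lemma 2(b,d) gives $\varepsilon^2|\mu||n|^2\lesssim\varepsilon^{2/3}$. Hence the part of $2\varepsilon^2\mathcal M(W^0,r)$ at these points contributes $o(1)x\mathcal N^2$. Two couplings remain.

*Harmonics of the primary modes.* The terms $2\varepsilon^2\Pi\mathcal M(U^0,r)$ and $\mathcal T(U^0,h)+\mathcal T(h,U^0)$ couple each $h_n$ to $r_{n+\hat n}$ and $r_{n-\hat n}$ only. The triples $\{n,n+\hat n,n-\hat n\}$ are disjoint.

The coefficient of $U^0_{\hat n}h_n$ in $\dot r_{n\pm\hat n}$ has modulus $|e(n,\hat n)|\le\Lambda_n$. Since $|n\cdot\hat n|\lesssim\varepsilon^2J=o(1)$, we also have
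$$
|K(\mp\hat n,n\pm\hat n)|\le(1+o(1))\frac{|n|^3|\hat n|}{|n|^2+|\hat n|^2}=(1+o(1))\frac{|n|^2}{\Lambda_n}.
$$
By Lemma 2(b), the coefficient of $U^0_{\hat n}r_{n\pm\hat n}$ in $\dot h_n$ thus has modulus at most $(1+o(1))\beta\gamma/\Lambda_n$.

Put $H=\sigma_n|h_n|$ and $\varrho_b=|b|^2|r_b|$. The weight $\sigma_n$ was chosen to balance the two bounds. Up to a factor $1+o(1)$, the triple contributes at most
$$
2\sqrt{\beta\gamma}\,|U^0_{\hat n}|\,H(\varrho_{n+\hat n}+\varrho_{n-\hat n})
\le\sqrt{2\beta\gamma}\,|U^0_{\hat n}|\,\big(H^2+\varrho_{n+\hat n}^2+\varrho_{n-\hat n}^2\big).
$$
Since $qd=2(\rho^2-1)/(\rho^2+1)$ and $\rho>10$,
$$
\sqrt{2\beta\gamma}\,|U^0_{\hat n}|\le\Big(\beta\,\frac{\rho^2+1}{\rho^2-1}\Big)^{1/2}\max(x,y)\le0.91(1+\delta)x. \tag{19}
$$

*Exceptional points.* The term $2\varepsilon^2\mathcal M(W^0,r)$ couples $n\in\mathcal E$ to its four neighbors $b=n-a$, where $a=(\pm1,\pm1)$. By (8), $|n|\gtrsim\varepsilon^{-2}$, and the direction of $n$ is within $o(1)$ of an axis. Therefore
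$$
|b|=(1+o(1))|n|,\qquad |K(a,b)|=(1+o(1))\frac{|a\times n||a\cdot n|}{|a|^2}=(1+o(1))\frac q2|n|^2 .
$$
By Lemma 2(d), each such pair contributes at most
$$
(1+o(1))\frac{\max(z_+,z_-)}{2\sqrt{\gamma_1\gamma_2}}\,\varrho_n\varrho_b .
$$

A neighbor $b$ of a point of $\mathcal E_1$ is not in $\mathcal E_1$, because its phase $\xi_2$ differs by at least $R'-c>2/\varepsilon$. By (8), it is neither in $\mathcal E_2$ nor a neighbor of a point of $\mathcal E_2$. For each $j$ there is at most one $l$ with $(j,l)\in\mathcal E_1$, so $b$ has at most two neighbors in $\mathcal E$. The same statements hold with $\mathcal E_1$ and $\mathcal E_2$ exchanged.

Now sum the inequality
$$
\varrho_n\varrho_b\le\frac{\varrho_n^2}{2\sqrt2}+\frac{\varrho_b^2}{\sqrt2}
$$
over all pairs. Each $n$ occurs four times and each $b$ at most twice. The result is at most $\sqrt2\sum\varrho^2$, summed over $\mathcal E$ and its neighbors. The growth rate on this set is consequently at most
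$$
(1+o(1))\frac{\max(z_+,z_-)}{\sqrt{2\gamma_1\gamma_2}}\le\big(0.94+O(\delta)\big)x, \tag{20}
$$
because $1/(0.76\sqrt2)<0.931$.

The modes in (19) have $|n|\lesssim\varepsilon^{-2/3}$, while those in (20) have $|n|\gtrsim\varepsilon^{-2}$. The two sets are disjoint, so together these couplings contribute at most the larger rate times $\mathcal N^2$. This proves (18). ∎

### 4.4 Blow-up of the kinetic energy

We now prove Theorem 1. Choose first $\delta$ and then $\varepsilon$ small, as required below. This fixes $k$ and $p$. Let $V$ be the flow with $x=y=z_\pm=1$ and $h=r=0$, and put $\lambda_0=2|k|^2/\delta^2$. For $\lambda\ge\lambda_0\nu$, the inequalities (16) hold strictly at $\lambda V$. They also hold strictly on an $H^3$-neighborhood of it among odd planar flows.

As long as (16) holds, (17) gives
$$
\tfrac23x^2\le\dot x\le\tfrac32x^2. \tag{21}
$$
Thus $x$ increases, and the third inequality in (16) stays strict.

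Next, (17) shows that
$$
\frac{d}{dt}(x-y)=-z(x-y)+O(\delta^2x^2),\qquad
\frac{d}{dt}(x-z)=-y(x-z)+O(\delta^2x^2),
$$
and $\dot z_+-\dot z_-=O(\delta^2x^2)$. Since $y,z>0$, for almost every $t$ we have
$$
\frac{d}{dt}(\mathcal D-\delta x)\le\Big(O(\delta^2)-\tfrac23\delta\Big)x^2<0 .
$$
So the first inequality stays strict as well.

Finally, suppose that $\mathcal N=\delta^2x$ for a first time. At that time the derivative of $\mathcal N-\delta^2x$ is nonnegative. But (17) and (18) give
$$
\frac{d}{dt}(\mathcal N-\delta^2x)\le\big(-0.06+O(\delta)\big)\delta^2x^2+o(1)x^2<0,
$$
provided $\delta$ is small and $\varepsilon$ is small in terms of $\delta$. This is a contradiction. Hence (16) holds on the whole interval of existence.

By (21), $T$ is finite, so $\|v\|_{H^3}\to\infty$. With $\varepsilon$ fixed, (16) makes both $\|v\|_{H^3}^2$ and $E$ comparable to $x^2$. Therefore $x\to\infty$, and integrating (21) gives
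$$
\tfrac23(T-t)\le\frac1{x(t)}\le\tfrac32(T-t).
$$
This proves (3). Since $x(0)$ is close to $\lambda$, it also gives the bounds on $T$. ∎

### 4.5 Persistence under grid refinement

The proof uses only upper bounds on the interactions of the non-primary modes, together with the cancellation (10). It therefore extends to spectral discretizations and to quadrature of the filter.

**Corollary 5.** *Project (1) onto any finite symmetric set of wave vectors containing $\pm k$, $\pm p$ and $\pm k\pm p$. Replace $G$ by $\chi G$, where $\chi$ is real and even, $|\chi|\le1$ on the retained set, and $\chi(k),\chi(p)\ge0.995$. Then the conclusions of Theorem 1 hold for the resulting ordinary differential equations. The amplitudes in $V$ depend on $\chi(k)$ and $\chi(p)$, but $k$, $p$, $\lambda_0$ and $C_0$ can be chosen independently of the truncation and of $\chi$.*

*Proof.* The projection preserves odd planar flows. It has no effect when the equation is paired with a retained mode, so (10) and all other estimates remain available. Lemma 2(a) holds because $0.768\times0.995>0.76$. Lemma 2(b) holds because $0.805/0.995<0.81$. The other bounds on $\mu$ are unchanged, so Sections 4.1–4.4 apply as written. ∎

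In [1] the filter is evaluated by the trapezoidal rule. With an even number $N$ of cells per filter-width, this corresponds to
$$
\chi=\prod_{i=1}^3\frac{\xi_i}{N}\cot\frac{\xi_i}{N},\qquad \xi_i=w_is_i/2 .
$$
On the resolved wave numbers, $|\xi_i|\le N\pi/2$, so $0\le\chi\le1$. Moreover $\chi(k),\chi(p)\to1$ as $N\to\infty$. An alias-free spectral discretization with this filter, continuous in time, thus has blow-up solutions at every sufficiently high subgrid resolution.

## 5. Concluding remarks

The top-hat filtered gradient, Leray and LES-α models were shown to develop infinite kinetic energy in finite time, from smooth data and without forcing. No positive viscosity makes them globally regular.

The filter is responsible for this. Our data are planar, so they generate global smooth solutions of the Navier–Stokes equations. They also generate global solutions of the three models with exact Helmholtz inversion [5, 6, 7]. Even without any explicit filter, the energy of a smooth planar solution cannot grow, since $A:D=\operatorname{tr}(D^2D^T)=0$ for a traceless $2\times2$ matrix. Agreement of two transfer functions to second order therefore does not ensure that the corresponding closures have the same stability.

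The wave numbers used here lie far above the filter cut-off, the boundary conditions are periodic, and stability is proved only among odd planar flows. The theorem does not contradict the stable mixing layer simulations of [1], and it does not identify the cause of the unstable one. It does not cover Gaussian filters or added Smagorinsky viscosity. It also does not apply to the Leray formulation in which the advecting velocity is filtered directly [17], which retains an energy identity. That formulation and exact Helmholtz inversion both avoid the blow-up found here.
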